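\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[Integral points of semistable loci]{Integral points of semistable loci, quivers and tensor invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a split reductive group over $\Z$ act on a smooth projective scheme, and suppose that every component of the fixed locus of a split maximal torus has an integral point. We prove that every nonempty semistable locus has an integral point. In particular, if a lattice with an action of such a group has a nonconstant invariant, then some homogeneous integral invariant of positive degree takes the value $1$ on the lattice. As applications we obtain quiver representations, configurations of flags and nilpotent elements over $\Z$ whose stability type is the same modulo every prime.
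\end{abstract}

\maketitle

\section{Introduction}

We show that semistable points of linear representations and of flag varieties can always be found over the integers. One point then serves for all fields at once, including $\F_2$ and fields of bad characteristic.

Our starting point is the work of Mirkovi\'c and Vybornov \cite{MV}, which relates quiver varieties, conjugacy classes of matrices and tensor invariants of $GL(m)$. Their construction is explicit because it starts from the Jordan form and a transverse slice, both given by integer matrices. We ask whether integral representatives exist in general. For a semistable quiver representation, or a configuration of flags on which a tensor invariant does not vanish, the usual existence proof takes a general complex point. This says nothing about small fields, and a general integral point can become unstable modulo some primes.

\subsection{The setup}
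Let $G$ be a split reductive group scheme over $\Z$ with connected fibers, and $T$ a split maximal torus. Let $X$ be a smooth projective scheme over $\Z$ with an action of $G$ and an ample $G$-linearized line bundle $L$. The semistable locus $X^{ss}\subseteq X$ is open. An element of $X^{ss}(\Z)$ is a rational point of $X$ which is semistable modulo every prime.

\subsection{Theorem}\label{intro}
\emph{Suppose that every connected component of $X^T$ has a $\Z$-point. If $X^{ss}$ is nonempty, then it has a $\Z$-point.}

\medskip
The hypothesis holds for the projective space of any $G$-lattice, for products of flag schemes of $G$, and for the convolution Grassmannians in which \cite{MV} compactifies quiver varieties of type A. Theorem \ref{main} also covers the unstable strata and arbitrary base fields.

For a $G$-lattice $V$ the conclusion is concrete. \emph{If $\C[V]^G\neq\C$, then there are $v\in V$ and a homogeneous $f\in\Z[V]^G$ of positive degree with $f(v)=1$.}

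\subsection{The method, and an example}\label{example}
We take the least unstable of the unstable points. By induction on dimension, one of them, $z$, is integral and is fixed by its optimal one-parameter subgroup. The points which flow to $z$ in the opposite direction form an affine space $C$ over $\Z$. Every point of $C$ is semistable, apart from a single orbit of a unipotent group $N$. It remains to find an integral point of $C$ which avoids this orbit modulo every prime.

For binary cubics we have
\[
z=x^2y,\qquad C=\{x^2y+b\,xy^2+c\,y^3\},\qquad N\cdot z=\{b^2-4c=0\}.
\]
The line $b=0$ is a transverse slice to $N\cdot z$ over $\Q$, but it is entirely unstable modulo $2$. No line is transverse over $\Z$. Nevertheless $b^2-4c$ takes the value $1$, at the cubic $xy(x+y)$. The Main Lemma shows that such a point always exists.

\subsection{Earlier work}
We use the theory of instability of Kempf, Hesselink, Kirwan and Ness \cite{Ke,H,Kir,N}, and Seshadri's invariant theory over a base \cite{Se}. The cell $C$ is an algebraic form of the descending manifold in Kirwan's Morse theory. For quivers such manifolds were studied by Wilkin \cite{Wi}.

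Clarke and Premet \cite{CP} showed that the strata of a nullcone are indexed independently of the characteristic. Rumely's local-global principle \cite{Ru} gives semistable points over the ring of all algebraic integers. Semistable reduction of a given point over an algebraically closed valued field is studied in \cite{GO}. Over a finite field, Esnault's theorem \cite{Es} gives a point on the quotient when the quotient is smooth and rationally chain connected.

The closest results over $\Z$ that we know concern quivers. Crawley-Boevey \cite{CB} and Ringel \cite{Ri} constructed integral forms of rigid representations, and Weist \cite{We} constructed tree modules for imaginary Schur roots. We know of no earlier statement for arbitrary representations of arbitrary split groups.

Our theorem does not control the degree of the invariant which takes the value $1$. It therefore does not settle the saturation conjecture of Kapovich and Millson \cite{KM} for the exceptional simply laced groups. For types A and D see \cite{KT} and \cite{O}.

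\subsection{}
Section \ref{instability} collects the facts on instability that we need, and Section \ref{cells} studies the cell $C$. The Main Theorem is stated in Section \ref{results}. Its arithmetic part, the Main Lemma, is proved in Section \ref{lemma}, and the proof is completed in Section \ref{proof}. Section \ref{applications} gives the applications.

\section{Instability}\label{instability}

\subsection{Definitions}

\subsubsection{}
From now on $R$ is either $\Z$ or a field. The letter $k$ denotes an algebraically closed field with a homomorphism $R\to k$, and a geometric point is a point over some such $k$.

Let $G$ be a split reductive group over $R$ with connected fibers and split maximal torus $T$. Let $X$ be a smooth projective $G$-scheme over $R$ with an ample linearized line bundle $L$. Replacing $L$ by a power, we have an equivariant closed embedding
\[
X\subseteq\PP(V),\qquad L=\OO(1)|_X ,
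\]
where $V$ is a $G$-module which is free of finite rank over $R$, and $\PP(V)$ is its scheme of lines.

\subsubsection{}
The open subscheme $X^{ss}$ is the union of the nonvanishing loci of the sections in $H^0(X,L^r)^G$, $r\geq1$. By Seshadri \cite{Se}, $X^{ss}(k)$ is the set of semistable points of $X_k$ for every $k$.

\subsubsection{Lemma}\label{valueone}
\emph{If $x\in X^{ss}(\Z)$, then for some $r\geq 1$ there is $f\in H^0(X,L^r)^G$ such that $f(x)$ generates $x^*L^r$.}

\begin{proof}
Trivialize $x^*L$. Choose an invariant section $f_0$ of positive degree with $f_0(x)\neq0$. For each prime $p$ dividing $f_0(x)$, choose an invariant section $f_p$ of positive degree with $p\nmid f_p(x)$. Raise these finitely many sections to a common degree. Their values at $x$ have no common prime factor, so an integral combination of them has value $1$.
\end{proof}

\subsection{Optimal one-parameter subgroups}

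\subsubsection{}
Fix a positive definite, integral, Weyl-invariant form $(\ ,\ )$ on $X_*(T)$. It defines a conjugation invariant length $|\la|$ on the one-parameter subgroups of each $G_k$. Such a $\la$ defines a grading $V_k=\bigoplus_jV_j$ and a parabolic subgroup $P(\la)$, which preserves every $V_{\geq j}$.

For $x=[v]\in X(k)$ let $w(x,\la)$ be the least $j$ with $v_j\neq0$. Thus $\lim_{t\to0}\la(t)x$ is the line of the lowest component of $v$, and $\lim_{t\to\infty}\la(t)x$ is the line of the highest one. Put
\[
M(x)=\max\Big(0,\ \sup_{\la\neq0}\frac{w(x,\la)}{|\la|}\Big).
\]
By the Hilbert--Mumford criterion, $x$ is semistable if and only if $M(x)=0$.

The number $M(x)$ is the largest distance from the origin to the convex hull of the $T$-weights of $gv$, as $g$ runs over $G(k)$. The set of weights of $V$ is finite and independent of $k$. Hence \emph{$M$ takes only finitely many values on all geometric points of $X$ together.}

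\subsubsection{Theorem \textup{(Kempf \cite{Ke})}}\label{kempf}
\emph{Let $M(x)>0$. Call an indivisible $\la$ optimal for $x$ if $w(x,\la)=M(x)|\la|$. Optimal $\la$ exist, they all have the same parabolic subgroup $P(x)=P(\la)$, and they are conjugate under it. Moreover $P(gx)=gP(x)g^{-1}$ for $g\in G(k)$.}

\subsubsection{}
A \emph{label} is a pair $(\la,Z)$, where $\la\in X_*(T)$ is indivisible and $Z$ is a connected component of the fixed scheme $X^\la$ which lies in $\PP(V_w)$ for some $w>0$.

The scheme $Z$ is smooth and projective over $R$. It is stable under the centralizer $H$ of $\la$, a split reductive group with maximal torus $T$. The character $(\la,\cdot)$ of $T$ extends to $H$. Let $L_Z$ be the restriction of $L^{(\la,\la)}$ to $Z$, twisted by the $w$-th power of this character, so that $\la$ acts trivially on it. We write $Z^{ss}$ for the semistable locus of $H$ on $(Z,L_Z)$.

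\subsubsection{Theorem \textup{(Kirwan, Ness)}}\label{kn}
\emph{Let $(\la,Z)$ be a label, let $x\in X(k)$, and suppose that $x_0=\lim_{t\to0}\la(t)x$ lies in $Z$. Then $\la$ is optimal for $x$ if and only if $x_0\in Z^{ss}(k)$.}

\medskip
This holds in every characteristic; see \cite[\S12]{Kir}, \cite{N} and \cite[\S2]{CP}. When it applies to some translate $gx$, we say that $x$ \emph{has label} $(\la,Z)$. In that case $M(x)=w/|\la|$. Every unstable geometric point has a label, since an optimal $\la$ can be conjugated into $T$. The points with a given label form a Hesselink--Kirwan--Ness stratum.

\section{Descending cells}\label{cells}

In this section we fix a label $(\la,Z)$ with $Z\subseteq\PP(V_w)$, and we assume that a point $z\in Z^{ss}(R)$ is given.

\subsection{Definitions}

\subsubsection{}
A \emph{graded affine space} is $\Spec R[y_1,\dots,y_n]$ with an action of $\Gm$ for which every $y_i$ is homogeneous of positive degree.

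Let $N$ be the subgroup of $G$ generated by the root subgroups with $\langle\alpha,\la\rangle<0$. It is the unipotent radical of the parabolic subgroup opposite to $P(\la)$. It is a graded affine space for the action $t*u=\la(t)^{-1}u\la(t)$.

\subsubsection{}
Write $z=[\hat z]$ with $\hat z\in V_w$ a primitive vector. The \emph{descending cell} of $z$ is the scheme-theoretic intersection
\[
C=X\cap(\hat z+V_{<w}),
\]
where the affine space $\hat z+V_{<w}$ is regarded as a locally closed subscheme of $\PP(V)$. Its geometric points are the $x$ with $\lim_{t\to\infty}\la(t)x=z$. The group $N$ preserves $C$, and $\Gm$ acts on $C$ by $t\cdot v=t^w\la(t)^{-1}v$. We have
\begin{equation}\label{compat}
t\cdot(uv)=(t*u)(t\cdot v).
\end{equation}

\subsection{Lemma}\label{affine}
\emph{The scheme $C$ is a graded affine space with origin $z$. Its relative dimension $n$ is the number of negative weights of $\la$ on $T_zX$, counted with multiplicity.}

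\begin{proof}
Choose a linear form $s$ on $V$ which factors through $V_w$ and has $s(\hat z)=1$. The chart $\{s\neq0\}$ of $X$ is $\Spec A$ for a smooth $\Z$-graded $R$-algebra $A$, in which the coordinates on $V_j$ have degree $w-j$. Let $I$ be the ideal of $z$. Both the algebra $A$ and the ideal $I$ are generated by the elements $\xi-\xi(\hat z)$, where $\xi$ runs over these coordinates.

A nonconstant monomial of degree $\leq0$ has a factor of degree $\leq0$. Hence the ideal $J$ of $C$ is the ideal generated by all homogeneous elements of $I$ of degree $\leq0$.

Lift a homogeneous basis of the free $R$-module $I/I^2$ to homogeneous elements $y_1,\dots,y_r\in I$, with $y_1,\dots,y_n$ those of positive degree. Since $A$ is smooth, $A/I^j=R[y_1,\dots,y_r]/(y)^j$ for all $j$. By the same observation on monomials,
\[
A/(J+I^j)=R[y_1,\dots,y_n]/(y)^j .
\]
The image of $I^j$ in $A/J$ lies in degrees $\geq j$. So $R[y_1,\dots,y_n]\to A/J$ is bijective in every degree.
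\end{proof}

\subsection{Lemma}\label{morse}
\emph{For every $k$ the following hold.}
\begin{enumerate}
\item \emph{The stabilizer of $z$ in $N(k)$ is trivial.}
\item \emph{If $x\in C(k)$ does not lie in $N(k)\cdot z$, then $M(x)<w/|\la|$.}
\end{enumerate}

\begin{proof}
We work over $k$. By \ref{kn}, $\la$ is optimal for $z$, so $M(z)=w/|\la|$ and $P(z)=P(\la)$. An element fixing $z$ normalizes $P(\la)$ and hence lies in it. Since $N(k)\cap P(\la)$ is trivial, (1) follows.

For (2), suppose that $M(x)\geq M(z)$. Let $\mu$ be optimal for $x$ and put $c=w(x,\mu)$. Let $\mathcal P$ be the variety of conjugates of $P(\mu)$, and consider
\[
\Sigma=\{(gP(\mu)g^{-1},\,y)\in\mathcal P\times X_k\ :\ w(y,g\mu g^{-1})\geq c\}.
\]
The condition $w(y,\mu)\geq c$ says that $y$ lies in a $P(\mu)$-stable linear subspace. So $\Sigma$ is well defined, closed and $G$-stable. It contains $(P(\mu),x)$.

Apply $\la(t)$ and let $t\to\infty$. We obtain a point $(P',z)\in\Sigma$. Thus $P'=P(\mu')$ for a conjugate $\mu'$ of $\mu$ with
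\[
w(z,\mu')/|\mu'|\ \geq\ c/|\mu|\ =\ M(x)\ \geq\ M(z).
\]
Hence equality holds throughout and $\mu'$ is optimal for $z$. By \ref{kempf}, $P'=P(\la)$ and $\mu$ is conjugate to $\la$. It follows that $c=w$.

The $N$-orbit of $P(\la)$ in $\mathcal P$ is open and $\la$-stable. It contains the limit $P'$ of $P(\mu)$, so it contains $P(\mu)$. Write $P(\mu)=uP(\la)u^{-1}$ with $u\in N(k)$. Then $(P(\la),u^{-1}x)\in\Sigma$, which means that $u^{-1}x\in\PP(V_{\geq w})$. But $u^{-1}x$ also lies in $\hat z+V_{<w}$. Therefore $u^{-1}x=z$.
\end{proof}

\subsection{Lemma}\label{dimension}
\emph{Suppose that for some $k$ the variety $X_k$ is irreducible and has a semistable point. Then the relative dimension of $N$ is less than $n$.}

\begin{proof}
Let $Y\subseteq X_k$ be the set of $y$ with $\lim_{t\to0}\la(t)y\in Z^{ss}(k)$. By the Bia\l ynicki-Birula theorem \cite{BB}, $Y$ is locally closed and has dimension $\dim X_k-n$ at $z$.

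By \ref{kempf} and \ref{kn} we have $P(uy)=uP(\la)u^{-1}$ for $u\in N(k)$ and $y\in Y$. So $uy$ determines $u$, and the action map $N_k\times Y\to X_k$ is injective. Its image lies in the unstable locus, which is a proper closed subset. Hence $\dim N_k+\dim X_k-n<\dim X_k$.
\end{proof}

\section{Main Results}\label{results}

\subsection{Theorem}\label{main}
\emph{Let $R$ be $\Z$ or a field, and let $G,T,X,L$ be as in Section \ref{instability}. Assume that}
\begin{equation}\tag{$*$}
\text{\emph{every connected component of $X^T$ has an $R$-point.}}
\end{equation}
\begin{enumerate}
\item \emph{If $X^{ss}$ is nonempty, then $X^{ss}(R)$ is nonempty.}
\item \emph{If some geometric point of $X$ has label $(\la,Z)$, then there is $z\in Z(R)$ such that $\la$ is optimal for $z$ over every $k$. In particular, every nonempty stratum has an $R$-point.}
\end{enumerate}

\subsection{Remarks}

\subsubsection{The hypothesis}\label{hypothesis}
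For $X=\PP(V)$, the components of $X^T$ are the projective spaces of the weight spaces. For $X=G/P$, they are sections over $R$. So $(*)$ holds in both cases, and it is preserved by products.

It also holds for the action of $GL(m)$ on the convolution Grassmannian of \cite{MV}. This is a tower of Grassmann bundles over $\Z$, and its $T$-fixed scheme consists of the chains of coordinate lattices.

\subsubsection{The group must be split}
Let $V$ be the Leech lattice and $q(v)=(v,v)/2$. Then $SO(q)$ is a semisimple group scheme over $\Z$, and its homogeneous invariants on $V$ are the integer multiples of the powers of $q$. Since $q(v)\geq2$ for $v\neq0$, no vector is semistable modulo every prime.

\subsubsection{Stable points need not exist}
Four points on $\PP^1$ with equal weights are stable only if they are distinct. This is impossible over $\F_2$.

\section{Proof of the Main Lemma}\label{lemma}

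Let $N$ be as in Section \ref{cells}, of relative dimension $m$.

\subsection{Main Lemma}\label{mainlemma}
\emph{Let $N$ act on a graded affine space $C$ over $R$ of relative dimension $n>m$, so that \eqref{compat} holds. Suppose that the origin $0\in C$ has trivial stabilizer in $N(k)$ for every $k$. Then there is $v\in C(R)$ whose image in $C(k)$ lies outside $N(k)\cdot0$ for every $k$.}

\medskip
The stabilizer may be nonreduced in positive characteristic, as in \ref{example}. This is the source of the difficulty.

\subsection{Finiteness and the case of a field}

\subsubsection{}\label{finite}
An equivariant map of graded affine spaces is finite if the preimage of the origin is set-theoretically the origin. This is the graded Nakayama lemma. So the orbit map $N\to C$, $u\mapsto u\cdot0$, is finite, and so is
\[
N\times C\to C\times C,\qquad (u,v)\mapsto(uv,v).
\]
Thus \emph{the coordinates of $u$ are integral over the $R$-algebra generated by the coordinates of $v$ and $uv$.}

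Let $D\subseteq C$ be the image of the orbit map. It is closed and irreducible, it dominates $\Spec R$, and $D(k)=N(k)\cdot0$ for every $k$. We must find an $R$-point of $C\setminus D$.

\subsubsection{}\label{local}
Let $\F_q$ be a finite field over $R$. A point of $D(\F_q)$ has a unique geometric preimage in $N$, which is therefore rational over $\F_q$. Hence $|D(\F_q)|=q^m<q^n$, and $C\setminus D$ has an $\F_q$-point. Over an infinite field it has a point because it is open and nonempty in an affine space.

This proves the lemma when $R$ is a field. From now on $R=\Z$.

\subsection{Case I: $m\leq n-2$}
We use an elementary form of Ekedahl's sieve \cite{Ek}. The grading plays no role here.

Choose a nonzero $h\in\Z[y_1,\dots,y_n]$ vanishing on $D$, of total degree $d$. After a change of coordinates in $GL_n(\Z)$, the coefficient $c$ of $y_n^d$ in $h$ is nonzero. Since $\dim D_\Q\leq n-2$, there is also a nonzero $g\in\Z[y_1,\dots,y_{n-1}]$ vanishing on $D_\Q$, and hence on $D$.

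Let $S$ be the set of primes which divide $c$ or are at most $d$. For $p\in S$ choose $v_p\in(C\setminus D)(\F_p)$ by \ref{local}. Choose $v'\in\Z^{n-1}$ with $g(v')\neq0$ which agrees modulo each $p\in S$ with the first $n-1$ coordinates of $v_p$.

For $p\notin S$, the polynomial $h(v',y_n)$ modulo $p$ has degree $d<p$, so it takes a nonzero value on $\F_p$. By the Chinese remainder theorem we can complete $v'$ to $v\in\Z^n$ such that
\[
v\equiv v_p\pmod p\ \ \text{for }p\in S,\qquad p\nmid h(v)\ \ \text{for the primes }p\notin S\text{ dividing }g(v').
\]
Every other prime does not divide $g(v')$. So $v$ avoids $D$ modulo every prime.

\subsection{Case II: $m=n-1$}
Now $D$ is the zero set of an irreducible primitive polynomial $f\in\Z[C]$. We must show that $f$ takes the value $1$ or $-1$ on $C(\Z)$.

\subsubsection{Characteristic zero}\label{charzero}
Over $\Q$ the differential of the orbit map is injective. Choose a coordinate axis $\ell\subseteq C_\Q$ transverse to its image. The action map
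\begin{equation}\label{product}
N_\Q\times\ell\to C_\Q
\end{equation}
is an equivariant map of graded affine spaces which is an isomorphism on tangent spaces at the origin. Hence it is an isomorphism.

Since $f$ is irreducible and defines $N_\Q\times0$, it is a nonzero multiple of the coordinate on $\ell$. Thus $f$ is $N$-invariant and homogeneous of some degree $e>0$. Over any field of characteristic zero, $N$ acts simply transitively on each level set of $f$.

\subsubsection{}
Fix a prime $p$, and let $O$ be the ring of Witt vectors of $\overline\F_p$. By \ref{local} there is $v_p\in C(\Z_p)$ such that $c_p=f(v_p)$ is a unit. Put $F=f/c_p$.

The set $D(\overline\F_p)$ is irreducible. So the reduction of $F$ has the form
\[
\overline F=g^a,
\]
where $g\in\overline\F_p[C]$ is irreducible and homogeneous. In particular $a$ divides $e$.

\subsubsection{Lemma}\label{exponent}
\emph{Either $a=1$, or $p=a=2$ and $F=s^2+4h$ for some $s,h\in O[C]$ with $\overline s=g$.}

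\medskip
The exceptional role of $2$ parallels the classification of group schemes of prime order by Tate and Oort \cite{TO}, which suggested the statement. The proof is direct.

\begin{proof}
Put $A=O[C][F^{-1}]$ and $A'=O[N][t^{\pm1}]$, with fraction fields $K$ and $K'$. The map $(u,t)\mapsto u(t\cdot v_p)$ defines a homomorphism $A\to A'$ which sends $F$ to $t^e$. By \eqref{product} it is injective, and $K'=K(t)$ has degree $e$ over $K$.

The elements $t^{\pm1}$ are integral over $A$. By \ref{finite}, so are the coordinates of $u$. Hence the normal ring $A'$ is the integral closure of $A$ in $K'$.

Both $pA$ and $pA'$ are prime. So the $p$-adic valuation of $K$ has a unique extension to $K'$, and $p$ is a uniformizer for both. Writing $\widehat K$ for the completion, we conclude that $K'\otimes_K\widehat K$ is a field, that is, $T^e-F$ is irreducible over $\widehat K$. Therefore
\begin{equation}\label{notpower}
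F\text{ is not an $l$-th power in $\widehat K$ for any prime $l$ dividing $e$.}
\end{equation}

If a prime $l\neq p$ divided $a$, Hensel's lemma would contradict \eqref{notpower}. So $a$ is a power of $p$.

Suppose that $p^i$ divides $a$, where $i\geq1$, and let $s\in O[C]$ lift $g^{a/p^i}$. In the residue field of $K'$, the elements $t^{e/p^i}$ and $s$ have the same $p^i$-th power, so they are equal. Raising the congruence $t^{e/p^i}\equiv s\pmod p$ to the power $p^i$ gives
\begin{equation}\label{congruence}
F\equiv s^{p^i}\pmod{p^{i+1}} .
\end{equation}

For odd $p$, every element of $\widehat K$ congruent to $1$ modulo $p^2$ is a $p$-th power. Then \eqref{congruence} with $i=1$ contradicts \eqref{notpower}, so $a=1$. For $p=2$, every element congruent to $1$ modulo $8$ is a square. So $i=2$ is impossible, and $a\leq2$. If $a=2$, then \eqref{congruence} with $i=1$ gives $F=s^2+4h$.
\end{proof}

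\subsubsection{Lemma}\label{values}
\emph{Let $c\in\Z_p^\times$. If $p=2$, assume that $c\equiv c_2\pmod4$. Then $f$ takes the value $c$ on $C(\Z_p)$.}

\begin{proof}
We first solve $F(v)=b$ in $C(O)$, where $b=c/c_p$. The polynomial $g-\overline b$ is irreducible, because its top homogeneous part $g$ is irreducible. So it has a zero $\overline v\in C(\overline\F_p)$ at which $dg\neq0$.

If $a=1$, Hensel's lemma lifts $\overline v$ to a solution.

If $p=a=2$, write $b=1+4b'$. Lift $\overline v$ to $v_0\in C(O)$, so that $s(v_0)=1+2r$ with $r\in O$. Choose $v_1\in O^n$ with $ds_{v_0}(v_1)=1$. Then $(F(v_0+2yv_1)-b)/4$ is a polynomial in $y$ with coefficients in $O$. Modulo $2$ it equals
\[
(y+r)^2+(y+r)+h(v_0)-b' .
\]
This has a simple root in $\overline\F_2$, which lifts to $O$.

In both cases we have $v\in C(O)$ with $f(v)=c$. Let $\sigma$ be the Frobenius automorphism of $O$. Since $f(\sigma v)=c$, \ref{charzero} gives $\sigma v=u_1v$ for some $u_1\in N(\Frac O)$. By \ref{finite}, $u_1\in N(O)$.

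The group $N$ has a central series with quotients $\mathbb G_a$, and $\sigma-1$ is surjective on $O$. So we can solve Lang's equation $\sigma(u)u_1=u$ with $u\in N(O)$. The point $uv$ is then fixed by $\sigma$. It lies in $C(\Z_p)$, and $f(uv)=c$.
\end{proof}

\subsubsection{End of the proof}
Choose $\ep=\pm1$ with $\ep\equiv c_2\pmod4$, and let $E\subseteq C$ be the closed subscheme $f=\ep$. By Lemma \ref{values}, $\prod_pE(\Z_p)$ is nonempty. It is an open subset of the space of finite adelic points of $E_\Q$.

By \eqref{product}, $E_\Q\cong\A^m_\Q$. Since $\Q$ is dense in the finite adeles, this open subset contains a rational point $v$. Then $v\in C(\Z)$ and $f(v)=\ep$. This proves the Main Lemma. \qed

\section{Proof of the Main Theorem}\label{proof}

\subsection{}\label{inherit}
Let $(\la,Z)$ be a label. Then $Z^T$ is a union of connected components of $X^T$. So the action of $H$ on $(Z,L_Z)$ again satisfies $(*)$. Part (2) of the theorem therefore follows from part (1) applied to $Z$, together with Theorem \ref{kn}.

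\subsection{}
We prove (1) by induction on the relative dimension of $X$, for all groups at once.

The connected components of $X$ are $G$-stable, so we may assume that $X$ is connected. The scheme $X^T$ is nonempty by Borel's fixed point theorem, so $X$ has an $R$-point by $(*)$. The generic fiber of $X$ is thus smooth and connected with a rational point, and hence geometrically irreducible. It meets the nonempty open set $X^{ss}$. So the hypothesis of Lemma \ref{dimension} holds.

If $X^{ss}=X$, we are done. Otherwise let $M_0$ be the least positive value of $M$ on the geometric points of $X$, in all characteristics. Choose a point where it is attained, and let $(\la,Z)$ be a label of that point. Then $Z^{ss}$ is nonempty and $w/|\la|=M_0$.

Every point of $Z$ is unstable for $G$. So $Z\neq X$, and $Z$ has smaller relative dimension than $X$. By \ref{inherit} and the induction hypothesis there is a point $z\in Z^{ss}(R)$.

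Let $C$ be its descending cell. By Lemmas \ref{affine}, \ref{morse}(1) and \ref{dimension}, the action of $N$ on $C$ satisfies the hypotheses of the Main Lemma. We obtain $x\in C(R)$ whose image $x_k\in C(k)$ lies outside $N(k)\cdot z$ for every $k$.

Lemma \ref{morse}(2) gives $M(x_k)<M_0$. By the choice of $M_0$ this forces $M(x_k)=0$. So $x$ is semistable over every $k$, that is, $x\in X^{ss}(R)$. \qed

\section{Applications to representation theory}\label{applications}

In this section $R=\Z$, and $B\supseteq T$ is a Borel subgroup of $G$. A $G$-lattice is a $G$-module which is free of finite rank over $\Z$.

\subsection{Invariants and highest weight polynomials}
A polynomial $f$ on a $G$-lattice $V$ has \emph{weight} $\chi\in X^*(T)$ if $f(bv)=\chi(b)f(v)$ for $b\in B$. If $\chi$ is a character of $G$, such an $f$ is a semi-invariant of $G$.

\subsubsection{Corollary}\label{lattice}
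\emph{Suppose that $\C[V]$ contains a nonzero homogeneous polynomial of degree $d>0$ and weight $\chi$. Then there are $v\in V$, $r\geq1$ and a homogeneous $f\in\Z[V]$ of degree $rd$ and weight $r\chi$ such that $f(v)=1$.}

\begin{proof}
The weight $-\chi$ is dominant, so it defines an ample line bundle $\mathcal L$ on a flag scheme $G/P$. Take $X=\PP(V)\times G/P$ and $L=\OO(d)\boxtimes\mathcal L$. If $f_0$ is the given polynomial, then $(v,g)\mapsto f_0(g^{-1}v)$ is a nonzero invariant section of $L$ over $\C$.

By \ref{hypothesis} and Theorem \ref{main} there is a point of $X^{ss}(\Z)$. The group $G(\Z)$ acts transitively on $(G/P)(\Z)$, see \cite[\S8]{St}. So we may take this point to be $([v],eP)$ with $v$ primitive. Now apply Lemma \ref{valueone}, restrict the resulting section to $\PP(V)\times\{eP\}$, and change its sign if necessary.
\end{proof}

For $\chi=0$ this is the statement on invariants made in \ref{intro}. For $V=\Z^a\otimes\Z^b\otimes\Z^c$ it applies to every triple of partitions with a nonzero Kronecker coefficient.

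\subsubsection{Corollary}
\emph{Suppose that $G_\C$ has a dense orbit in $V\otimes\C$. Then every primitive semi-invariant $F\in\Z[V]$ of $G$ takes the value $1$ or $-1$ on $V$.}

\begin{proof}
Two semi-invariants of the same weight are proportional, since their ratio is constant on the dense orbit. In particular $F$ is homogeneous, and we may assume that it is nonconstant. Corollary \ref{lattice} gives $cF(v)^r=1$ with $cF^r\in\Z[V]$. By Gauss's lemma $c\in\Z$.
\end{proof}

Thus every prehomogeneous lattice of a split reductive group has a point at which all the basic relative invariants are units.

\subsection{Quivers}

\subsubsection{Corollary}
\emph{Let $Q$ be a finite quiver, $d$ a dimension vector and $\theta$ a stability parameter. If $Q$ has a $\theta$-semistable complex representation of dimension $d$, then it has a representation of dimension $d$ by integer matrices which is $\theta$-semistable over every field.}

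\begin{proof}
By King \cite{Kin}, a representation over an algebraically closed field is $\theta$-semistable if and only if some semi-invariant whose weight is a positive multiple of $\theta$ does not vanish on it. Take a nonzero homogeneous component of such a semi-invariant over $\C$. If it is constant, every representation is semistable. Otherwise apply Corollary \ref{lattice}.
\end{proof}

\subsection{Tensor invariants}

\subsubsection{Corollary}
\emph{Let $\la_1,\dots,\la_s$ be dominant weights such that $V_{r\la_1}\otimes\dots\otimes V_{r\la_s}$ has a nonzero invariant over $\C$ for some $r\geq1$. Then the corresponding product of flag schemes has a $\Z$-point which is semistable for $(\la_1,\dots,\la_s)$ over every field.}

\begin{proof}
By the Borel--Weil theorem the semistable locus is nonempty. Apply Theorem \ref{main} and \ref{hypothesis}.
\end{proof}

For $SL(m)$, Klyachko \cite{Kl} describes these tuples of weights by the existence of a semistable system of filtrations of $\C^m$. The corollary says that they can be taken to be filtrations of $\Z^m$ by direct summands, which remain semistable modulo every prime.

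\subsection{Nilpotent classes}

\subsubsection{Corollary}
\emph{Let $V$ be a $G$-lattice and $x\in V\otimes\C$ a nonzero vector in the nullcone. Suppose that $\la\in X_*(T)$ is optimal for $[x]$, and put $w=w([x],\la)$. Then there is a primitive vector $v\in V$ of $\la$-weight $w$ for which $\la$ is optimal in every characteristic.}

\begin{proof}
Apply Theorem \ref{main}(2) to $\PP(V)$ and the label $(\la,\PP(V_w))$.
\end{proof}

For the adjoint and coadjoint representations, the strata of the complex nullcone are the nilpotent orbits; see \cite{CP}. So every nilpotent orbit has an integral representative which stays in the same stratum modulo all primes, bad primes included. For $GL(m)$ the Jordan matrices have this property.

\end{document}
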